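\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\OO}{\mathrm{O}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bubble-sheet ovals via the maximum principle]{A short proof of the classification of bubble-sheet ovals in $\mathbb{R}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi, Daskalopoulos, Du, Haslhofer and Sesum that, modulo rigid motions and scaling, every bubble-sheet oval in $\R^4$ lies in the family constructed by Du and Haslhofer. The main ingredient is a two-point maximum principle with an explicit barrier. It controls the difference of two ancient noncollapsed flows everywhere by their difference in a fixed central region. No analysis of the tip region is needed, and the symmetries of the ovals are obtained along the way.
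\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Singularities of the mean curvature flow are modelled on ancient solutions, and one would like to have a complete list of these. The main obstacle to comparing two ancient solutions is that they are close to a cylinder only in a central region, while far out they close up in tips of much higher curvature. The point of this paper is that for compact noncollapsed flows one application of the maximum principle takes care of the entire outer region.

\subsection{Bubble-sheet ovals}

A mean curvature flow $\cM=\{M_t=\partial K_t\}$ in $\R^4$ is \emph{ancient} if it exists for all $t\ll0$. It is \emph{$\alpha$-noncollapsed} if it is mean-convex and each point $p\in M_t$ is touched from inside and from outside by balls of radius $\alpha/H(p)$, see \cite{SW,Andrews}. It is \emph{noncollapsed} if this holds for some $\alpha>0$. Compact flows are always continued until they become extinct.

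We write $\bar M_\tau=e^{\tau/2}M_{-e^{-\tau}}$ for the renormalized flow and $\bar K_\tau$ for the domain it bounds. The tangent flow at $-\infty$ is a \emph{bubble-sheet} if, in suitable coordinates,
\begin{equation}\label{tangent}
\lim_{\tau\to-\infty}\bar M_\tau=\Gamma:=\R^2\times S^1(\sqrt2)
\end{equation}
locally smoothly. On larger and larger domains $\bar M_\tau$ then consists of the points
\begin{equation}\label{graph}
\big(y,(\sqrt2+u(y,\vartheta,\tau))\,\omega(\vartheta)\big),\qquad y\in\R^2,\quad \omega(\vartheta)=(\cos\vartheta,\sin\vartheta),
\end{equation}
and we call $u$ the \emph{graph function}. Du and Haslhofer \cite{DH_shape,DH_rot} proved that for ancient noncollapsed flows $|\tau|u$ converges to $y^\top Qy-2\operatorname{tr}Q$, where $Q$ is a symmetric matrix with eigenvalues in $\{0,-1/\sqrt8\}$. Bubble-sheet ovals are defined in \cite{CDDHS} by the condition $\operatorname{rk}Q=2$. Spelled out, this reads as follows.

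\begin{definition}[bubble-sheet oval]
A \emph{bubble-sheet oval} is an ancient noncollapsed flow in $\R^4$ that satisfies \eqref{tangent} and, locally uniformly,
\begin{equation}\label{bending}
\lim_{\tau\to-\infty}|\tau|\,u(y,\vartheta,\tau)=-\frac{|y|^2-4}{\sqrt8}.
\end{equation}
\end{definition}

The examples come from ellipsoids \cite{White,HH,DH_ovals}. For $t<0$ let
\begin{equation}
\Theta(t)=\int_{M_t}(4\pi|t|)^{-3/2}e^{-|x|^2/(4|t|)}
\end{equation}
be the Gaussian area, and set $\Theta_\ast=\frac12\big(4/e+\sqrt{2\pi/e}\big)$. For $a\in(0,1)$ and $\ell<\infty$, let $\cM^{\ell,a}$ be the flow that starts from
\begin{equation}\label{ell_a}
\Big\{\tfrac{a^2}{\ell^2}x_1^2+\tfrac{(1-a)^2}{\ell^2}x_2^2+x_3^2+x_4^2=2\Big\},
\end{equation}
shifted in time and parabolically dilated so that it becomes extinct at time $0$ and has $\Theta(-1)=\Theta_\ast$. The Du--Haslhofer class is
\begin{equation}
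\mathcal A^\circ=\Big\{\lim_{j\to\infty}\cM^{\ell_j,a_j}\;:\;\ell_j\to\infty,\text{ the limit exists and is compact}\Big\}.
\end{equation}

\subsection{Main result}

We give a new proof of the main theorem of \cite{CDDHS}.

\begin{theorem}[classification of bubble-sheet ovals]\label{thm_main}
Every bubble-sheet oval in $\R^4$ is obtained from an element of $\mathcal A^\circ$ by a space-time rigid motion and a parabolic dilation.
\end{theorem}

The proof uses only the general facts about noncollapsed flows listed in Section \ref{sec_background}. In particular, we do not use the compactness, the rotational symmetry or the sharp asymptotics of bubble-sheet ovals from \cite{DH_shape}. The first two are reproved here, and the third is not needed. Neither the bowl soliton nor any classification of ancient flows in $\R^3$ plays a role.

\subsection{Related prior work}

The proof of Theorem \ref{thm_main} by Choi, Daskalopoulos, Du, Haslhofer and Sesum \cite{CDDHS} extends the method of Angenent, Daskalopoulos and Sesum \cite{ADS1,ADS2}. It combines uniform sharp asymptotics, a tensor maximum principle for the squared profile function, weighted energy estimates in the cylindrical and tip regions, and a continuity argument based on a Jacobian estimate. This approach was carried over to all dimensions by Choi, Du and Zhu \cite{CDZhu} and Choi, Du and Zhao \cite{CDZhao}.

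A different proof is contained in the work of Bamler and Lai \cite{BL1,BL2}, who classified all ancient asymptotically cylindrical flows, without assuming convexity or noncollapsing. It rests on asymptotic expansions to arbitrary order and on a Harnack-type estimate for the difference of two flows. That estimate is obtained by an induction over thresholds together with a stability estimate for the bowl. K.~Choi and Haslhofer \cite{CH} recently found a short argument for part of this classification. They show that asymptotics of the form \eqref{bending} force a flow to be compact and noncollapsed, which is complementary to the uniqueness question treated here.

Several of our ingredients have predecessors. The overall plan is that of \cite{CHH_transl,CDDHS}: first show that finitely many numbers determine the flow, then realize these numbers by known examples. Controlling an outer region by an inner one is also the purpose of the Harnack-type estimate in \cite{BL2}, and of the barrier estimates for the linearized translator equation in \cite{CHH_lin}. Dividing a Jacobi field by $H$ minus a constant is a device from the proof of rotational symmetry by Brendle and Choi \cite{BC}. The maximum principle for two-point functions built from $\langle z-x,\nu(x)\rangle$ is the method of Andrews' noncollapsing estimate \cite{Andrews}. Measuring differences with a rate taken from a spectral gap is standard in invariant manifold theory. What is new, to our knowledge, is the barrier \eqref{barrier}, its use in a two-point argument for two different flows, and the parametrization by the curvatures at a single point.

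\subsection{Background results}\label{sec_background}

We denote by $\nu$ the outward unit normal, by $A(X,Y)=\langle D_X\nu,Y\rangle$ the second fundamental form, and by $\lambda_1\le\lambda_2\le\lambda_3$ its eigenvalues. The mean curvature $H$, the components $\nu_i$ of the normal, and the normal components of rotation fields all solve the Jacobi equation $(\partial_t-\Delta)f=|A|^2f$. Besides this and the avoidance principle, we use the following facts.

\begin{enumerate}[(F1)]
\item \emph{Curvature estimate} \cite[Theorem 1.8]{HK}. There are $\rho=\rho(\alpha)>0$ and $C_m=C_m(\alpha)$ such that, if an $\alpha$-noncollapsed flow is defined on $(t-s^2,t]$ and $H(p,t)\le s^{-1}$, then $|\nabla^mA|\le C_ms^{-m-1}$ on $M_t\cap B_{\rho s}(p)$. In particular, ancient $\alpha$-noncollapsed flows satisfy $|\nabla H|\le C_\ast H^2$ with $C_\ast=C_\ast(\alpha)$.

\item \emph{Compactness} \cite[Theorem 1.12]{HK}. Let $\cM^j$ be $\alpha$-noncollapsed flows defined on $(T_j,-1]$, where $T_j\to-\infty$. Suppose there are points $p_j\in M^j_{-1}$ with $|p_j|+H(p_j,-1)$ bounded. Then a subsequence converges locally smoothly on $(-\infty,-1]$ to an ancient $\alpha$-noncollapsed flow.

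\item \emph{Structure} \cite[Theorem 1.14]{HK}, \cite{Huisken90}. Ancient noncollapsed flows are convex. The selfsimilarly shrinking ones are $\R^3$, $S^3$, $\R\times S^2$ and $\R^2\times S^1$, with Gaussian areas $1<\Theta_{S^3}<4/e<\sqrt{2\pi/e}$, and every ancient noncollapsed flow has one of them as a blowdown. The function $\Theta$ is nonincreasing, and it is constant on an interval only if the flow shrinks selfsimilarly there. In particular, $\Theta\le\sqrt{2\pi/e}$ for ancient noncollapsed flows.

\item \emph{Convex flows} \cite{Huisken84,Hamilton}. Compact convex flows shrink to a round point. If $A$ has a $d$-dimensional kernel at a point of an ancient noncollapsed flow at time $t_0$, then the flow splits off a factor $\R^d$ for $t\le t_0$.

\item \emph{Preserved conditions} \cite{Andrews}, \cite[Appendix A]{HK}. For compact mean-convex flows, $\alpha$-noncollapsing and the inequality $\lambda_1+\lambda_2\ge\beta H$ are preserved.
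\end{enumerate}
Convex hypersurfaces have uniformly bounded area ratios, so Gaussian areas pass to the limit under locally smooth convergence.

\subsection{Outline and intermediate results}

Fix $\alpha\in(0,1]$ for the rest of the paper. Given $\eps\le\frac1{10}$, we call a convex hypersurface \emph{$\eps$-close to $\Gamma$} if its intersection with $\{|y|\le\eps^{-1}\}$ is a graph as in \eqref{graph}, where $u$ and its derivatives up to order $\lfloor\eps^{-1}\rfloor$ are bounded by $\eps$. By convexity, a sequence converges locally smoothly to $\Gamma$ exactly if, for every $\eps$, it is eventually $\eps$-close to $\Gamma$.

\begin{definition}[$\eps$-cylindrical]
A compact ancient $\alpha$-noncollapsed flow in $\R^4$ is \emph{$\eps$-cylindrical} if its extinction time lies in $(-1,0]$ and $\bar M_\tau$ is $\eps$-close to $\Gamma$ for all $\tau\le0$.
\end{definition}

No symmetry and no rate of convergence is required here. In Section \ref{sec_prop}, we prove our key estimate.

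\begin{theorem}[propagation estimate]\label{thm_prop}
There are constants $L,C<\infty$, depending only on $\alpha$, such that the following holds. Let $\cM$ and $\cM'$ be $\frac1{10}$-cylindrical, and set
\begin{equation}
\cD=\sup\big\{e^{\tau/4}\dist(z,\bar K_\tau)\;:\;\tau\le0,\ z\in\bar M'_\tau,\ |z|\le L\big\}.
\end{equation}
Then for all $\tau\le0$, $x\in\bar M_\tau$ and $z\in\bar M'_\tau$ we have
\begin{equation}\label{prop_est}
\langle z-x,\nu(x)\rangle\le C\,\cD\,e^{-\tau/4}\,\bar H(x)\,|z|^4,
\end{equation}
where $\bar H$ is the mean curvature of $\bar M_\tau$.
\end{theorem}

If $z\notin\bar K_\tau$ and $x$ is the point nearest to $z$, the left hand side is $\dist(z,\bar K_\tau)$. In the unrescaled variables, the proof compares $\langle z-x,\nu(x)\rangle$ with
\begin{equation}\label{barrier}
\big(H(x,t)-c|t|^{-1/2}\big)\cdot|t|^{-3/4}|z|^4 .
\end{equation}
Subtracting $c|t|^{-1/2}$ from $H$ creates a good term $c|A|^2|t|^{-1/2}$ in the Jacobi equation. The errors caused by the weight $|z|^4$ have size $H^2/|z|$. They are therefore absorbed as soon as $|z|\gg|t|^{1/2}$, no matter how large the curvature is or what the tips look like.

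In Section \ref{sec_jet}, we deduce that twelve numbers determine an $\eps$-cylindrical flow. For a function $u=u(y,\vartheta)$ we set $Ju=(J_0u,J_1u)$, where
\begin{equation}
\begin{aligned}
J_0u&=\text{the $2$-jet at $y=0$ of }\textstyle\int_0^{2\pi}u(y,\vartheta)\,d\vartheta,\\
J_1u&=\text{the $1$-jet at $y=0$ of }\textstyle\int_0^{2\pi}u(y,\vartheta)\,\omega(\vartheta)\,d\vartheta .
\end{aligned}
\end{equation}

\begin{theorem}[jet uniqueness]\label{thm_jet}
There is an $\eps_0=\eps_0(\alpha)>0$ such that two $\eps_0$-cylindrical flows coincide whenever their graph functions satisfy $Ju(\cdot,0)=Ju'(\cdot,0)$.
\end{theorem}

This follows from a compactness argument. By \eqref{prop_est}, normalized differences converge to a solution of the linearized equation with polynomial growth in space, and such solutions can be written down.

In Section \ref{sec_class}, we pass from uniqueness to classification. Comparing a bubble-sheet oval with its rotations and reflections shows that it is $\mathbb Z_2^2\times\OO(2)$-symmetric. For such flows the jet reduces, up to scaling, to two ratios $k_1,k_2$ of principal curvatures at one point. The Poincar\'e--Miranda theorem then shows that limits of ellipsoidal flows realize all values $(k_1,k_2)\in(0,1)^2$.

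\section{The propagation estimate}\label{sec_prop}

In this section, we prove Theorem \ref{thm_prop} (propagation estimate). We work with the unrescaled flows, parametrized so that points move in normal direction. Quantities and derivatives on $M'_t$ carry a prime.

\subsection{The two-point function and its evolution}

For $x\in M_t$ and $z\in M'_t$ we consider
\begin{equation}
\psi(x,z,t)=\langle z-x,\nu(x,t)\rangle .
\end{equation}
Given $(x,z,t)$, choose orthonormal vectors $X_1=X_1'$ and $X_2=X_2'$ in $T_xM_t\cap T_zM'_t$. Complete them to orthonormal bases of $T_xM_t$ and $T_zM'_t$ by vectors $X_3$ and $X_3'$ with $\langle X_3,X_3'\rangle\ge0$. At this point we define
\begin{equation}
\square=\Delta+\Delta'+2\sum_{i=1}^3\nabla_{X_i}\nabla'_{X_i'} .
\end{equation}
Thus $\square f$ is the sum of the values of the Hessian of $f$ on $M_t\times M'_t$ in the three directions $(X_i,X_i')$. In particular, $\square f\le0$ at a maximum of $f$.

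\begin{lemma}[evolution of two-point function]\label{lem_psi}
If $M_t$ is convex, then
\begin{equation}
(\partial_t-\square)\psi\le|A|^2\psi+2H|\nabla'\psi|,
\end{equation}
where $A$ and $H$ are evaluated at $(x,t)$.
\end{lemma}

\begin{proof}
We have $(\partial_t-\Delta)x=0$, $(\partial_t-\Delta')z=0$ and $(\partial_t-\Delta)\nu=|A|^2\nu$. The product rule gives
\begin{equation}
(\partial_t-\Delta-\Delta')\psi=|A|^2\psi+2\sum_i\langle X_i,D_{X_i}\nu\rangle=|A|^2\psi+2H .
\end{equation}
Write $\langle X_3,X_3'\rangle=\cos\gamma$ with $0\le\gamma\le\pi/2$. The unit vector $X_3'$ lies in the plane spanned by $X_3$ and $\nu$. Hence its projection to $T_xM_t$ is $\cos\gamma\,X_3$, and $|\nabla'\psi|=|\langle X_3',\nu\rangle|=\sin\gamma$. It follows that
\begin{equation}
\sum_i\nabla_{X_i}\nabla'_{X_i'}\psi=\sum_i\langle X_i',D_{X_i}\nu\rangle=H-(1-\cos\gamma)A(X_3,X_3).
\end{equation}
Altogether,
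\begin{equation}
(\partial_t-\square)\psi=|A|^2\psi+2(1-\cos\gamma)A(X_3,X_3).
\end{equation}
Since $1-\cos\gamma\le\sin\gamma$ and $0\le A(X_3,X_3)\le H$, the lemma follows.
\end{proof}

\subsection{The barrier}

Let $\cM$ and $\cM'$ be $\frac1{10}$-cylindrical, and let $t\le-1$. Both $K_t$ and $K'_t$ contain the ball $B_{|t|^{1/2}}(0)$, so
\begin{equation}\label{rough}
|z|\ge|t|^{1/2}\qquad\text{and}\qquad\psi\le\langle z,\nu(x,t)\rangle\le|z| .
\end{equation}
An interior ball of radius $\alpha/H$ survives for the time $\alpha^2/(6H^2)$, whereas $\cM$ is extinct by time $0$. Hence $H\ge2c|t|^{-1/2}$, where $c:=\alpha/5$. We set
\begin{equation}
G(x,t)=H(x,t)-c|t|^{-1/2},\qquad F(z,t)=|t|^{-3/4}|z|^4 ,
\end{equation}
and note that
\begin{equation}\label{G_bounds}
c|t|^{-1/2}\le G\le H .
\end{equation}

\begin{lemma}[evolution of barrier]\label{lem_barrier}
For $t\le-1$ we have
\begin{equation}
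\frac{(\partial_t-\square-|A|^2)(GF)}{F}\ge H^2\left(\frac{c}{3|t|^{1/2}}-\frac{8C_\ast}{|z|}\right)+G\left(\frac1{4|t|}-\frac{20}{|z|^2}\right).
\end{equation}
\end{lemma}

\begin{proof}
By the Jacobi equation for $H$, the inequality $|A|^2\ge H^2/3$, and \eqref{G_bounds},
\begin{equation}
(\partial_t-\Delta-|A|^2)G=\frac{c|A|^2}{|t|^{1/2}}-\frac{c}{2|t|^{3/2}}\ge\frac{cH^2}{3|t|^{1/2}}-\frac{G}{2|t|}.
\end{equation}
Next, $(\partial_t-\Delta')|z|^4=-12|z|^2-8|z^\top|^2\ge-20|z|^2$, and thus
\begin{equation}
(\partial_t-\Delta')F\ge\left(\frac{3}{4|t|}-\frac{20}{|z|^2}\right)F .
\end{equation}
Finally, $|\nabla'F|\le4F/|z|$, and $|\nabla G|\le C_\ast H^2$ by (F1). So the mixed term satisfies
\begin{equation}
2\Big|\sum_i\nabla_{X_i}G\,\nabla'_{X_i'}F\Big|\le\frac{8C_\ast H^2F}{|z|}.
\end{equation}
The assertion follows from the product rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_prop}]
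Set $L=24(1+C_\ast)/c$, so that $L\ge120$, and consider
\begin{equation}
\Lambda=\sup\left\{\frac{\psi(x,z,t)}{G(x,t)F(z,t)}\;:\;t\le-1,\ x\in M_t,\ z\in M'_t\right\}.
\end{equation}
If $\Lambda\le0$ there is nothing to prove, so assume $\Lambda>0$. By \eqref{rough} and \eqref{G_bounds},
\begin{equation}
\frac{\psi}{GF}\le\frac{|t|^{5/4}}{c|z|^3}\le\frac{1}{c|t|^{1/4}},
\end{equation}
which tends to $0$ as $t\to-\infty$. Since the time slices are compact, the supremum is attained at some $(x,z,t)$ with $t\le-1$.

At this point the function $Z=\psi-\Lambda GF\le0$ vanishes, so $(\partial_t-\square)Z\ge0$ and $\nabla'Z=0$ there. The latter gives
\begin{equation}
|\nabla'\psi|=\Lambda G|\nabla'F|\le\frac{4\Lambda HF}{|z|}.
\end{equation}
We now apply Lemma \ref{lem_psi} (evolution of two-point function) and Lemma \ref{lem_barrier} (evolution of barrier). The terms $|A|^2\psi$ and $\Lambda|A|^2GF$ cancel, and we obtain
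\begin{equation}
0\le\frac{(\partial_t-\square)Z}{\Lambda F}\le H^2\left(\frac{8(1+C_\ast)}{|z|}-\frac{c}{3|t|^{1/2}}\right)+G\left(\frac{20}{|z|^2}-\frac1{4|t|}\right).
\end{equation}
Both brackets are negative if $|z|>L|t|^{1/2}$. Hence $|z|\le L|t|^{1/2}$.

Convexity of $K_t$ and the definition of $\cD$ now give $\psi\le\dist(z,K_t)\le\cD|t|^{3/4}$ at the maximum point. Moreover, $GF\ge c|t|^{3/4}$ by \eqref{rough} and \eqref{G_bounds}. Therefore $\Lambda\le\cD/c$. We have shown that
\begin{equation}
\psi\le c^{-1}\cD\,H\,|t|^{-3/4}|z|^4
\end{equation}
at all points and all times $t\le-1$. In renormalized variables this is \eqref{prop_est}.
\end{proof}

\section{Jet uniqueness}\label{sec_jet}

In this section, we prove Theorem \ref{thm_jet} (jet uniqueness). The graph function of a renormalized flow solves a quasilinear parabolic equation, whose linearization at $u=0$ is $w_\tau=\cL w$ with
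\begin{equation}
\cL=\Delta_y+\tfrac12\partial_\vartheta^2-\tfrac12\,y\cdot D_y+1 .
\end{equation}
We begin with the corresponding linear statement.

\begin{lemma}[Liouville property]\label{lem_liouville}
Let $w$ be a smooth solution of $w_\tau=\cL w$ on $\R^2\times S^1\times I$ with
\begin{equation}\label{growth}
|w(y,\vartheta,\tau)|\le Ce^{-\tau/4}(1+|y|^4).
\end{equation}
If $I=\R$, or if $I=(-\infty,0]$ and $Jw(\cdot,0)=0$, then $w\equiv0$.
\end{lemma}

\begin{proof}
The space $L^2(\R^2\times S^1,e^{-|y|^2/4}dy\,d\vartheta)$ has an orthogonal basis consisting of the functions $h(y)\cos m\vartheta$ and $h(y)\sin m\vartheta$, where $h$ is a Hermite polynomial. They are eigenfunctions of $\cL$ with eigenvalue $\mu=1-\frac12\deg h-\frac12m^2$. Those with $\mu\ge0$ span the space
\begin{equation}
\mathcal H_{\ge0}=\big\{P(y)+\langle\xi+By,\omega(\vartheta)\rangle\;:\;\deg P\le2,\ \xi\in\R^2,\ B\in\R^{2\times2}\big\},
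\end{equation}
on which $J$ is injective. All others have $\mu\le-\frac12$.

Let $\phi$ be one of these eigenfunctions. Test the equation against $\phi$ times a cutoff function, move all spatial derivatives off $w$, and remove the cutoff using \eqref{growth}. This gives $\langle w(\cdot,\tau),\phi\rangle=a_\phi e^{\mu\tau}$ for a constant $a_\phi$, and \eqref{growth} implies $|a_\phi|e^{\mu\tau}\le C_\phi e^{-\tau/4}$.

Letting $\tau\to-\infty$ shows that $a_\phi=0$ if $\mu\le-\frac12$. Hence $w(\cdot,\tau)\in\mathcal H_{\ge0}$. If $I=\R$, letting $\tau\to+\infty$ shows that the remaining coefficients vanish as well. If $Jw(\cdot,0)=0$, then $w(\cdot,0)=0$, so again all $a_\phi$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_jet}]
If the theorem fails, then for all large $j$ there are two distinct $\frac1j$-cylindrical flows whose graph functions satisfy $Ju_j(\cdot,0)=Ju_j'(\cdot,0)$. With $L$ from Theorem \ref{thm_prop} (propagation estimate), set
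\begin{equation}
w_j=u_j'-u_j,\qquad m_j=\sup_{\tau\le0}\ \max_{|y|\le L,\ \vartheta}\ e^{\tau/4}|w_j(y,\vartheta,\tau)| .
\end{equation}
For either ordering of the two flows we have $\cD\le m_j$. If $m_j=0$, then by \eqref{prop_est} each of the two convex bodies contains the other for all $\tau\le0$, so the flows coincide. Hence $m_j>0$. Since $w_j$ is bounded, the supremum is attained at some time $\tau_j\le0$.

We claim that, with a constant $C$ that does not depend on $j$,
\begin{equation}\label{w_growth}
|w_j(y,\vartheta,\tau)|\le Cm_je^{-\tau/4}(1+|y|^4)\qquad\text{for }|y|\le j-1,\ \tau\le0 .
\end{equation}
By symmetry we may assume $w_j>0$ at the point in question. Let $z$ be the corresponding point on the graph of $u_j'$, and let $x$ be the point nearest to $z$ on the other hypersurface. Then $|z-x|\le2/j$, so $x$ lies on the graph of $u_j$ and $\bar H(x)\le1$. In cylindrical coordinates $(y,r\omega(\vartheta))$, the function $r-\sqrt2-u_j(y,\vartheta,\tau)$ vanishes at $x$, equals $w_j$ at $z$, and has gradient at most $2$ on the segment between them. Thus $w_j\le2|z-x|=2\langle z-x,\nu(x)\rangle$, and \eqref{w_growth} follows from \eqref{prop_est}.

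Subtracting the equations for $u_j'$ and $u_j$ shows that $w_j$ solves a linear homogeneous parabolic equation. As $j\to\infty$, its coefficients converge to those of $\partial_\tau-\cL$, smoothly on compact subsets of $\R^2\times S^1$ and uniformly for $\tau\le0$. Passing to a subsequence, we may assume that either $\tau_j$ is bounded or $\tau_j\to-\infty$. In these two cases we put, respectively,
\begin{equation}
\hat w_j(\cdot,\tau)=\frac{w_j(\cdot,\tau)}{m_j}\qquad\text{and}\qquad\hat w_j(\cdot,\tau)=\frac{e^{\tau_j/4}\,w_j(\cdot,\tau_j+\tau)}{m_j}.
\end{equation}
By \eqref{w_growth} and interior parabolic estimates, a subsequence of $\hat w_j$ converges locally smoothly to a solution $w$ of $w_\tau=\cL w$ that satisfies \eqref{growth}. In the first case $I=(-\infty,0]$ and $Jw(\cdot,0)=0$. In the second case $I=\R$. In both cases $w\not\equiv0$ by the choice of $\tau_j$. This contradicts Lemma \ref{lem_liouville} (Liouville property).
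\end{proof}

\section{From jet uniqueness to classification}\label{sec_class}

In this section, we prove Theorem \ref{thm_main} (classification of bubble-sheet ovals). The group $\OO(2)$ always acts on $(x_3,x_4)$, and $\mathbb Z_2^2$ acts by changing the signs of $x_1$ and $x_2$. We will twice use the following elementary fact: the only two-dimensional subspaces of $\R^4$ that are invariant under $\OO(2)$ are $\R^2\times\{0\}$ and $\{0\}\times\R^2$.

\subsection{Symmetry}

The following proposition is the only place where the assumption \eqref{bending} enters.

\begin{proposition}[compactness and symmetry]\label{prop_sym}
Every $\alpha$-noncollapsed bubble-sheet oval $\cM$ is compact. After a space-time translation and a rotation of the $x_1x_2$-plane, it is invariant under $\mathbb Z_2^2\times\OO(2)$.
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.} By \eqref{bending}, for $\tau\ll0$ we have
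\begin{equation}\label{bump}
\max_{|y|=1,\ \vartheta}u(y,\vartheta,\tau)<\min_\vartheta u(0,\vartheta,\tau).
\end{equation}
So the cross-sections of $\bar K_\tau$ over the points of the unit circle have smaller area than the cross-section over $y=0$. Suppose $\bar K_\tau$ were unbounded. By convexity there would be a vector $(v',v'')\in\R^2\times\R^2$, different from zero, with $\bar K_\tau+s(v',v'')\subset\bar K_\tau$ for all $s\ge0$. As the cross-sections are bounded, $v'\ne0$. The cross-section over $v'/|v'|$ would then contain a translate of the one over $0$, which is impossible.

By (F4) we can now translate $\cM$ so that it shrinks to the origin at time $0$. This changes the renormalized flow by $O(e^{\tau/2})$ on compact sets, so \eqref{tangent} and \eqref{bending} remain valid. By \eqref{tangent}, the dilated flows $\cM^j=\{j^{-1}M_{j^2t}\}$ are $\eps_j$-cylindrical with $\eps_j\to0$. The same is true for $g_j\cM^j$ whenever $g_j$ are rigid motions of $\R^4$ converging to one that preserves $\Gamma$. Indeed, for any times $t_j\le-1$ the hypersurfaces $|t_j|^{-1/2}g_j(M^j_{t_j})$ then converge to $\Gamma$.

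\emph{Step 2: rotations.} For $\xi\in\R^2$ and $B\in\R^{2\times2}$ consider the rigid motion
\begin{equation}
g_{\xi,B}(x)=\exp\begin{pmatrix}0&-B^\top\\B&0\end{pmatrix}x+(0,\xi).
\end{equation}
For small $(\xi,B)$, let $\Psi(\xi,B)\in\R^2\times\R^{2\times2}$ be $J_1$ of the graph function of $g_{\xi,B}(\Gamma)$. Define $\Psi_j$ in the same way with $M^j_{-1}$ in place of $\Gamma$. To first order in $(\xi,B)$, the graph function of $g_{\xi,B}(\Gamma)$ is $\langle\xi+By,\omega\rangle$. So $\Psi(0)=0$ and $d\Psi(0)=\pi\,\mathrm{Id}$. Since $\Psi_j\to\Psi$ in $C^1$ near $0$, the inverse function theorem provides zeros $(\xi_j,B_j)\to0$ of $\Psi_j$. Set $g_j=g_{\xi_j,B_j}$.

For $j$ large and any $S\in\OO(2)$, the flows $g_j\cM^j$ and $Sg_j\cM^j$ are $\eps_0$-cylindrical. At $\tau=0$ they have the same $J_0$, and $J_1=0$ for both. By Theorem \ref{thm_jet} (jet uniqueness) they coincide.

Thus $\cM$ is invariant under all isometries that fix the plane $\Pi=j\,g_j^{-1}(\R^2\times\{0\})$ pointwise. These isometries fix the extinction point, so $0\in\Pi$. Being linear, they preserve the blowdown $\Gamma$ and hence its axis $\R^2\times\{0\}$. So this axis is $\Pi$ or $\Pi^\perp$. Since $g_j$ is close to the identity, it is $\Pi$. Hence $\cM$ is $\OO(2)$-invariant.

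\emph{Step 3: reflections.} The graph function of $M^j_{-1}$ now depends only on $y$, and by \eqref{bump} it has a critical point $y_j$ with $|y_j|<1$. Let $h_j$ be a rigid motion of the $x_1x_2$-plane that moves $y_j$ to the origin and diagonalizes the Hessian there. These motions preserve $\Gamma$ and converge along a subsequence. So $h_j\cM^j$ is $\eps_0$-cylindrical for some large $j$, and its jet at $\tau=0$ is unchanged by the action of $\mathbb Z_2^2$. By Theorem \ref{thm_jet} (jet uniqueness), $h_j\cM^j$ is $\mathbb Z_2^2$-invariant. Its extinction point $h_j(0)$ is then fixed by $\mathbb Z_2^2$, so $h_j(0)=0$ and $h_j$ is a rotation.
\end{proof}

We call a convex flow \emph{symmetric} if it is invariant under $\mathbb Z_2^2\times\OO(2)$ and its time slices meet the positive $x_3$-axis. The intersection point $p_t=(0,0,r(t),0)$ is called the \emph{pole}. The coordinate directions $e_1,e_2,e_4$ are principal directions at the pole. We write the corresponding principal curvatures as
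\begin{equation}
\frac{k_1(t)}{r(t)},\qquad\frac{k_2(t)}{r(t)},\qquad\frac1{r(t)},
\end{equation}
which defines the scale invariant \emph{curvature ratios} $k=(k_1,k_2)$. If $r(-1)=\sqrt2$, then near $y=0$ the graph function is
\begin{equation}\label{taylor}
u(y,\vartheta,0)=-\frac{k_1(-1)\,y_1^2+k_2(-1)\,y_2^2}{\sqrt8}+O(|y|^4).
\end{equation}
In particular, $Ju(\cdot,0)$ is determined by $k(-1)$.

\begin{lemma}[small curvature ratios]\label{lem_small}
For every $\eps\in(0,\frac1{10}]$ there is a $\delta\in(0,1)$ such that every compact symmetric ancient $\alpha$-noncollapsed flow with $r(-1)=\sqrt2$ and $k(-1)\in[0,\delta]^2$ is $\eps$-cylindrical.
\end{lemma}

\begin{proof}
By convexity and symmetry, $K_{-1}$ is contained in the solid cylinder bounded by $\Gamma$. So the flow is extinct by time $0$, and only the closeness to $\Gamma$ has to be shown.

Suppose that $\cM^j$ are counterexamples with $k^j(-1)\to0$. By (F2), applied at the poles, a subsequence converges to a symmetric flow with $r(-1)=\sqrt2$ and $k(-1)=0$. By (F4) the limit splits off the $x_1x_2$-plane, so it is $\R^2\times S^1(\sqrt{2|t|})$. In particular $\Theta^j(-1)\to\sqrt{2\pi/e}$. By (F3), it follows that $\Theta^j\to\sqrt{2\pi/e}$ uniformly on $(-\infty,-1]$.

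Let $t_j$ be the supremum of all $t\le-1$ for which $|t|^{-1/2}M^j_t$ is not $\eps$-close to $\Gamma$. For $j$ large we have $t_j<-1$. By continuity, $|t_j|^{-1/2}M^j_{t_j}$ is then $\eps$-close to $\Gamma$, but not $\frac\eps2$-close. Therefore (F2) applies to the flows $\{|t_j|^{-1/2}M^j_{|t_j|t}\}$ at their poles, and a subsequence converges to a symmetric flow with $\Theta\equiv\sqrt{2\pi/e}$ on $(-\infty,-1]$.

By (F3) this limit is a round shrinking bubble-sheet centered at the space-time origin. Its axis is $\OO(2)$-invariant. It cannot be $\{0\}\times\R^2$, because the limit has a pole. So the axis is $\R^2\times\{0\}$, and $|t_j|^{-1/2}M^j_{t_j}\to\Gamma$. This is a contradiction.
\end{proof}

\subsection{Existence with prescribed curvature ratios}

For $b=(b_1,b_2)\in(0,1]^2$, let $\mathcal E^b=\{E^b_t\}_{t\ge0}$ be the symmetric flow that starts from
\begin{equation}
E^b_0=\{q=1\},\qquad q(x)=\tfrac12\big(b_1x_1^2+b_2x_2^2+x_3^2+x_4^2\big).
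\end{equation}

\begin{lemma}[ellipsoidal flows]\label{lem_ell}
At all times, and for $i=1,2$, we have:
\begin{enumerate}[(i)]
\item $\mathcal E^b$ is $1$-noncollapsed and $\lambda_1+\lambda_2\ge\frac13\max(b_1,b_2)\,H$,
\item $|\nu_i|\le\sqrt{2b_i}\,H$,
\item $k_i\le1$, with equality if $b_i=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
At time $0$ we have $\nu=Dq/|Dq|$, and $|Dq|A$ is the restriction of $D^2q=\operatorname{diag}(b_1,b_2,1,1)$ to the tangent space. By eigenvalue interlacing, $|Dq|\lambda_2\ge\max(b_1,b_2)$ and $|Dq|\lambda_3=1$. In particular, $1\le|Dq|H\le3$. For $x\in E^b_0$ we have
\begin{equation}
q(z)\le1+\langle Dq(x),z-x\rangle+\tfrac12|z-x|^2 .
\end{equation}
So the ball with center $x-Dq(x)$ and radius $|Dq(x)|\ge1/H(x)$ is an interior ball. Exterior balls exist by convexity. Thus (i) holds at time $0$, and it persists by (F5).

At time $0$ we have $|\nu_i|=b_i|x_i|/|Dq|\le\sqrt{2b_i}\,H$. Since $\sqrt{2b_i}\,H\pm\nu_i$ solve the Jacobi equation, the maximum principle gives (ii).

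The function $f=x_i\nu_3-x_3\nu_i$ also solves the Jacobi equation. By symmetry it vanishes on $\{x_i=0\}$ and on $\{x_3=0\}$, and at time $0$ it equals $(1-b_i)x_ix_3/|Dq|$. By the maximum principle, $f\ge0$ on $\{x_i\ge0,\ x_3\ge0\}$ at all times, and $f\equiv0$ if $b_i=1$. The derivative of $f$ at the pole in direction $e_i$ is $1-k_i$, which yields (iii).
\end{proof}

\begin{theorem}[existence with prescribed curvature ratios]\label{thm_exist}
For every $k^\ast\in(0,1)^2$ there is a compact symmetric ancient $1$-noncollapsed flow $\cN$ with $r(-1)=\sqrt2$ and $k(-1)=k^\ast$ that has the following property. If $\cN$ satisfies \eqref{tangent}, then it belongs to $\mathcal A^\circ$ after a time-shift and a parabolic dilation.
\end{theorem}

\begin{proof}
\emph{Step 1: solving for the ellipsoid.} Fix $s\in(0,1]$. Along $\mathcal E^b$ the function $r(t)$ decreases from $\sqrt2$ to $0$ with $r'=-H<0$. So there is a unique time $t_s(b)$ at which $r=s$. Comparison with the sphere of radius $\sqrt2$ shows that $t_s(b)\ge\frac16$. Since compact flows depend smoothly on their initial data, the map
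\begin{equation}
\Phi:(0,1]^2\to\R^2,\qquad\Phi(b)=k(t_s(b)),
\end{equation}
is continuous. By Lemma \ref{lem_ell} (ellipsoidal flows) we have $\Phi_i=1$ on $\{b_i=1\}$.

The same lemma gives $H\le3/s$ at the pole at time $t_s(b)$. So by (F1), $|A|$ and $|\nabla A|$ are bounded within distance $\sigma_0=\rho s/3$ of the pole, uniformly in $b$. Consider $\nu_i$ along the unit speed geodesic that leaves the pole in direction $e_i$. At the pole it vanishes and has derivative $\Phi_i(b)/s$. On $[0,\sigma_0]$ its second derivative is bounded by $C(s)$, and $|\nu_i|\le C(s)\sqrt{b_i}$ by part (ii) of the lemma. Taylor's formula gives
\begin{equation}
\sigma\,\Phi_i(b)\le C(s)\big(\sqrt{b_i}+\sigma^2\big)\qquad\text{for }0\le\sigma\le\sigma_0 .
\end{equation}
Choosing $\sigma=\sigma_0b_i^{1/4}$ we get $\Phi_i(b)\le C(s)\,b_i^{1/4}$.

Hence, for $\eta>0$ small enough, $\Phi_i-k_i^\ast$ is negative on the side $\{b_i=\eta\}$ of the square $[\eta,1]^2$ and positive on the opposite side, for $i=1,2$. By the Poincar\'e--Miranda theorem \cite{Kulpa}, a continuous map with these sign conditions has a zero. So there is a $b$ with $\Phi(b)=k^\ast$.

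\emph{Step 2: passing to a limit.} Apply Step 1 with $s=1/j$ to obtain parameters $b^j$. Let $\cN^j$ be the flow $\mathcal E^{b^j}$, dilated by $\sqrt2\,j$ and shifted in time so that $r(-1)=\sqrt2$. It satisfies $k(-1)=k^\ast$ and is defined for $t\ge-1-j^2/3$. By (F2), a subsequence converges to a symmetric ancient $1$-noncollapsed flow $\cN=\{N_t=\partial K_t\}_{t\le-1}$ with $r(-1)=\sqrt2$ and $k(-1)=k^\ast$.

Suppose that $K_t$ is unbounded for some $t\le-1$. Being convex and centrally symmetric, it contains a line through the origin. It also contains a fixed ball $B_R(0)\subset K_{-1}$, and hence all translates of this ball along the line. By comparison with spheres, the line stays inside for a further time $R^2/7$, or until time $-1$. Repeating this, we find that $K_{-1}$ contains the line and is therefore invariant under translations along it. This is impossible, since all principal curvatures at the pole are positive. So $\cN$ is compact.

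\emph{Step 3: normalization.} Assume now that $\cN$ satisfies \eqref{tangent}. Then $b^j\to0$. Otherwise, by Lemma \ref{lem_ell} (ellipsoidal flows), an inequality $\lambda_1+\lambda_2\ge\beta H$ with $\beta>0$ would pass to $\cN$ and then to its blowdown $\Gamma$, where it fails. So $E^{b^j}_0$ is the ellipsoid \eqref{ell_a} with
\begin{equation}
\ell_j=\Big(\sqrt{b^j_1}+\sqrt{b^j_2}\Big)^{-1}\to\infty,\qquad a_j=\ell_j\sqrt{b^j_1}\in(0,1).
\end{equation}

Since $\cN$ is compact, the smooth convergence $\cN^j\to\cN$ continues until $\cN$ shrinks to the origin. By comparison with small spheres, the extinction times converge as well. Shift all flows in time so that they become extinct at time $0$. By (F3) and (F4), the Gaussian area $\Theta$ of $\cN$ then decreases from $\sqrt{2\pi/e}$ to $\Theta_{S^3}$. It takes the value $\Theta_\ast$ exactly once, because no shrinker in (F3) has this Gaussian area. After one dilation of all flows we may assume that this happens at $t=-1$.

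The Gaussian areas $\Theta^j$ of $\cN^j$ are continuous and monotone, and they converge to $\Theta$. Hence for $j$ large there is a time $t_j$ with $\Theta^j(t_j)=\Theta_\ast$, unique for the same reason as above, and $t_j\to-1$. It follows that
\begin{equation}
\cM^{\ell_j,a_j}=\big\{|t_j|^{-1/2}N^j_{|t_j|t}\big\}\to\cN .
\end{equation}
Thus $\cN\in\mathcal A^\circ$.
\end{proof}

\subsection{Conclusion of the proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\cM$ be a bubble-sheet oval, and choose $\alpha\in(0,1]$ so that it is $\alpha$-noncollapsed. Let $\eps_0$ be the constant from Theorem \ref{thm_jet} (jet uniqueness). Let $\delta$ be the constant from Lemma \ref{lem_small} (small curvature ratios) for $\eps=\eps_0$.

By Proposition \ref{prop_sym} (compactness and symmetry) we may assume that $\cM$ is compact and symmetric. Its curvature ratios are positive by (F4), and they tend to $0$ as $t\to-\infty$ by \eqref{tangent}. So there is a time at which $k=k^\ast$ for some $k^\ast\in(0,\delta]^2$. After a parabolic dilation and a time-shift, this time is $-1$ and $r(-1)=\sqrt2$. These operations do not affect \eqref{tangent}.

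Let $\cN$ be the flow that Theorem \ref{thm_exist} (existence with prescribed curvature ratios) provides for $k^\ast$. By Lemma \ref{lem_small} (small curvature ratios), both $\cM$ and $\cN$ are $\eps_0$-cylindrical. By \eqref{taylor}, their jets at $\tau=0$ agree. So $\cM=\cN$ by Theorem \ref{thm_jet} (jet uniqueness). In particular $\cN$ satisfies \eqref{tangent}, and hence it belongs to $\mathcal A^\circ$ after a time-shift and a parabolic dilation.
\end{proof}

\begin{thebibliography}{CDDHS25}

\bibitem[And12]{Andrews}
B.~Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem[ADS19]{ADS1}
S.~Angenent, P.~Daskalopoulos and N.~Sesum, \emph{Unique asymptotics of ancient convex mean curvature flow solutions}, J. Differential Geom. \textbf{111} (2019), 381--455.

\bibitem[ADS20]{ADS2}
S.~Angenent, P.~Daskalopoulos and N.~Sesum, \emph{Uniqueness of two-convex closed ancient solutions to the mean curvature flow}, Ann. of Math. \textbf{192} (2020), 353--436.

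\bibitem[BL25a]{BL1}
R.~Bamler and Y.~Lai, \emph{The PDE-ODI principle and cylindrical mean curvature flows}, arXiv:2512.25050.

\bibitem[BL25b]{BL2}
R.~Bamler and Y.~Lai, \emph{Classification of ancient cylindrical mean curvature flows and the Mean Convex Neighborhood Conjecture}, arXiv:2512.24524.

\bibitem[BC19]{BC}
S.~Brendle and K.~Choi, \emph{Uniqueness of convex ancient solutions to mean curvature flow in $\R^3$}, Invent. Math. \textbf{217} (2019), 35--76.

\bibitem[CDDHS25]{CDDHS}
B.~Choi, P.~Daskalopoulos, W.~Du, R.~Haslhofer and N.~Sesum, \emph{Classification of bubble-sheet ovals in $\R^4$}, Geom. Topol. \textbf{29} (2025), 931--1016.

\bibitem[CDZ25]{CDZhu}
B.~Choi, W.~Du and J.~Zhu, \emph{Rigidity of ancient ovals in higher dimensional mean curvature flow}, arXiv:2504.09741.

\bibitem[CDZ26]{CDZhao}
B.~Choi, W.~Du and Z.~Zhao, \emph{Classification of ancient ovals in higher dimensional mean curvature flow}, arXiv:2601.09441.

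\bibitem[CH26]{CH}
K.~Choi and R.~Haslhofer, \emph{Ancient cylindrical flows with fast or slow convergence}, arXiv:2608.30787.

\bibitem[CHH23]{CHH_transl}
K.~Choi, R.~Haslhofer and O.~Hershkovits, \emph{Classification of noncollapsed translators in $\R^4$}, Camb. J. Math. \textbf{11} (2023).

\bibitem[CHH]{CHH_lin}
K.~Choi, R.~Haslhofer and O.~Hershkovits, \emph{The linearized translator equation and applications}, preprint.

\bibitem[DH21]{DH_ovals}
W.~Du and R.~Haslhofer, \emph{On uniqueness and nonuniqueness of ancient ovals}, arXiv:2105.13830.

\bibitem[DH22]{DH_rot}
W.~Du and R.~Haslhofer, \emph{A nonexistence result for rotating mean curvature flows in $\R^4$}, arXiv:2208.14280.

\bibitem[DH24]{DH_shape}
W.~Du and R.~Haslhofer, \emph{Hearing the shape of ancient noncollapsed flows in $\R^4$}, Comm. Pure Appl. Math. \textbf{77} (2024), 543--582.

\bibitem[Ham86]{Hamilton}
R.~Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. \textbf{24} (1986), 153--179.

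\bibitem[HH16]{HH}
R.~Haslhofer and O.~Hershkovits, \emph{Ancient solutions of the mean curvature flow}, Comm. Anal. Geom. \textbf{24} (2016), 593--604.

\bibitem[HK17]{HK}
R.~Haslhofer and B.~Kleiner, \emph{Mean curvature flow of mean convex hypersurfaces}, Comm. Pure Appl. Math. \textbf{70} (2017), 511--546. Numbering as in arXiv:1304.0926.

\bibitem[Hui84]{Huisken84}
G.~Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem[Hui90]{Huisken90}
G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem[Kul97]{Kulpa}
W.~Kulpa, \emph{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly \textbf{104} (1997), 545--550.

\bibitem[SW09]{SW}
W.~Sheng and X.-J.~Wang, \emph{Singularity profile in the mean curvature flow}, Methods Appl. Anal. \textbf{16} (2009), 139--155.

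\bibitem[Whi03]{White}
B.~White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. \textbf{16} (2003), 123--138.

\end{thebibliography}

\end{document}
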